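\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cond}{cond}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}

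\title[Behrend sequences]{On Erd\H{o}s's problem on Behrend sequences for shifted multiplicative sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of integers greater than one is called a Behrend sequence if almost every integer has a divisor in it. Erd\H{o}s asked for a necessary and sufficient condition for this property. We give such a condition for all translates of multiplicative sets, with no hypothesis on the distribution of the primes in the set. The critical density of these primes is $1-\log 2$, and the criterion covers the critical case as well. For example, the shifted ideal norms of a Galois number field form a Behrend sequence exactly when the degree is at most three. The proof combines the large sieve for primes with a zero--one law derived from Kakutani's theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

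A classical subject in multiplicative number theory is the distribution of the divisors of a typical integer. For a set $\cA$ of integers greater than one, let $\cM(\cA)$ be the set of positive multiples of its elements. We call $\cA$ a \emph{Behrend sequence} if $\cM(\cA)$ has natural density one. Erd\H{o}s \cite{Erd79} raised the problem of finding a necessary and sufficient condition for this property.

For pairwise coprime integers, the condition is the divergence of $\sum_{d\in\cA}1/d$. In general divergence is not sufficient, as the following two results show.
\begin{itemize}
\item[(I)] A union of blocks $(2^j,(1+j^{-\alpha})2^j]$, $j\geq1$, is a Behrend sequence when $0<\alpha<\log2$ and is not when $\alpha>\log2$ (Hall--Tenenbaum \cite{HT92}, Tenenbaum \cite{Ten96a}).
\item[(II)] The shifted primes $p-1$, $p\geq3$, do not form a Behrend sequence. Indeed, the upper density of the multiples of those exceeding $y$ tends to zero as $y\to\infty$ (Erd\H{o}s--Wagstaff \cite{EW80}).
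\end{itemize}
The sets in (I) are defined by the size of $d$, while the set in (II) is defined by the factorization of $d+1$.

In this paper, we solve Erd\H{o}s's problem for a large class of the second kind: the translates of arbitrary multiplicative sets. This class contains the shifted sums of two squares, the shifted ideal norms of a number field, and the shifts of the semigroup generated by any set of primes. We do not obtain a criterion for all sets $\cA$, and in that generality the problem remains open.

\subsection{Main results}\label{ss:main}

A set $\cS$ of positive integers is \emph{multiplicative} if its indicator function is multiplicative. Throughout, we fix such a set $\cS$ and a non-zero integer $a$, and we put
\[
\cA:=\{d\geq2\mid d+a\in\cS\},\qquad
P(y):=\sum_{\substack{p\leq y\\ p\in\cS}}\frac1p,\qquad
\rho(y):=\prod_{\substack{p\leq y\\ p\notin\cS}}\Big(1-\frac1p\Big).
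\]
Let $(B_p)_p$ be independent $\{0,1\}$-valued random variables with $\PP(B_p=1)=1/p$. We say that $\cS$ is \emph{thick} if the function
\[
y\mapsto \rho(y)\prod_{p\leq y}2^{B_p}
\]
is almost surely unbounded. This depends only on the function $P$.

\begin{thm}\label{thm:main}
The set $\cA$ is a Behrend sequence if and only if the following two conditions hold.
\begin{itemize}
\item[(a)] For every $q\geq1$, some element of $\cA$ is prime to $q$.
\item[(b)] The set $\cS$ is thick.
\end{itemize}
\end{thm}

Condition (b) can be tested by the classical limit theorems.

\begin{cor}\label{cor:LIL}
Assume {\upshape(a)}. Put $L=\log\log y$ and $\Delta(y)=P(y)-(1-\log2)L$.
\begin{itemize}
\item[(i)] The set $\cA$ is a Behrend sequence if
\[
\limsup_{y\to\infty}\frac{\Delta(y)}{\sqrt L}>-\infty
\qquad\text{or}\qquad
\liminf_{y\to\infty}\frac{\Delta(y)}{\sqrt{2L\log\log L}}>-\log2.
\]
\item[(ii)] The set $\cA$ is not a Behrend sequence if
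\[
\limsup_{y\to\infty}\frac{\Delta(y)}{\sqrt{2L\log\log L}}<-\log2.
\]
\end{itemize}
\end{cor}

\begin{cor}\label{cor:norm}
Let $\cS$ be the set of norms of the non-zero integral ideals of a number field $K$, and let $\delta_K$ be the density of the primes having a prime factor of degree one in $K$. Then $\cA$ is a Behrend sequence if and only if $\delta_K>1-\log2$. If $K/\Q$ is Galois, this is equivalent to $[K:\Q]\leq3$.
\end{cor}

When the primes of $\cS$ have a density, we can say more on both sides of the threshold. We write $\tau_\cA(n)$ for the number of divisors of $n$ in $\cA$. We call $n$ \emph{admissible} if, for every $q\geq1$, there is $d\in\cA$ with $(d,q^\infty)\mid n$. Clearly $\tau_\cA(n)=0$ unless $n$ is admissible, and every $n$ is admissible under (a). We put
\[
Q(\lambda):=\lambda\log\lambda-\lambda+1.
\]

\begin{thm}\label{thm:quant}
Suppose that $P(y)\sim\delta\log\log y$ with $\delta>0$.
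\begin{itemize}
\item[(i)] If $\delta>1-\log2$, then all admissible $n$ outside a set of density zero satisfy
\[
\tau_\cA(n)=(\log n)^{\delta-1+\log2+o(1)}.
\]
\item[(ii)] If $\delta<1-\log2$, then, as $y\to\infty$, both the upper and the lower density of $\cM(\cA\cap(y,\infty))$ are
\[
(\log y)^{-Q((1-\delta)/\log2)+o(1)}.
\]
\end{itemize}
\end{thm}

For instance, almost every $n$ has $(\log n)^{\log2-1/2+o(1)}$ divisors of the form $x^2+y^2-1$.

We outline the proof of Theorem \ref{thm:main}. Up to a fixed factor, we look for divisors of the form $ur$, where $u$ runs over the products of small prime factors of $n$ and $r$ is the part of $n$ in a range of large primes. There are three ingredients.
\begin{itemize}
\item For each $u$ free of certain exceptional primes, we show that the expected proportion of the $r$ give an element of $\cA$ (\S\ref{sec:mult}). No equidistribution of the primes of $\cS$ is available here, and we use the large sieve in its place.
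\item A second moment argument then produces a divisor in $\cA$, with probability bounded away from zero, at each scale where there are enough $u$ (\S\ref{sec:scale}).
\item This argument discards some prime factors of $n$. We show by a change of measure that the loss does not affect condition (b) (\S\ref{ss:dich}). This is why the criterion is exact.
\end{itemize}
The converse follows from the upper bounds in \S\ref{sec:upper}. We prove Theorem \ref{thm:main} and its corollaries in \S\ref{sec:proof}, and Theorem \ref{thm:quant} in \S\ref{sec:quant}.

\subsection{Relation with previous works}

The general theory of sets of multiples is presented in Hall's book \cite{Hal96}. The works closest to ours are those quoted in (I) and (II).

The constant $\log2$ in (I) has the same origin as ours: a typical integer has about $(\log y)^{\log2}$ divisors up to $y$. Tenenbaum \cite{Ten96b} obtained further Behrend sequences from the uniform distribution modulo one of functions evaluated at divisors. These results do not treat conditions on the factorization of $d+a$.

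The result (II) was made quantitative by McNew--Pollack--Pomerance \cite{MPP17} and by Ford \cite{For17}. Their exponent is $Q(1/\log2)=0.086\ldots$, which is the limit of the exponent in Theorem \ref{thm:quant}(ii) as $\delta\to0$. To our knowledge, the transition at $\delta=1-\log2$ has not been established in the literature.

As for the methods, the weights $s^{\Omega(n,y)}$ in \S\ref{sec:upper} are a standard device (see \cite{HT88}). Conditioning on the small prime factors and then making repeated trials with larger ones goes back to Maier--Tenenbaum \cite{MT84}. The combination of sieve weights, products of primes and the large sieve in \S\ref{sec:mult} is modelled on sieve proofs of Linnik's theorem (see \cite[Chapter 24]{FI10}).

\subsection{Notation}

The letters $p$, $\ell$ and $t$ denote primes. We write $(d,q^\infty)$ for the largest divisor of $d$ composed of primes dividing $q$. The number of prime factors $p\leq y$ of $n$ is denoted by $\omega(n,y)$, or by $\Omega(n,y)$ when counted with multiplicity. We put $\Omega(n):=\Omega(n,n)$.

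Implied constants may depend on $\cS$, $a$ and any parameters declared to be fixed. By Mertens' theorem, we have
\begin{equation}\label{eq:rho}
\rho(y)\asymp\frac{\exp(P(y))}{\log y}\gg\frac1{\log y},
\qquad
\rho(y^c)\asymp\rho(y)\quad\text{for fixed }c>0.
\end{equation}
The sieve estimates that we use are stated in Appendix \ref{App:sieve}.

\section{The probabilistic formulation}\label{sec:form}

\subsection{The random integer}

Let $\nn$ be a random element of $\widehat{\Z}=\prod_p\Z_p$, distributed according to the Haar measure. The valuations $\ord_p(\nn)$ are independent, and $\PP(d\mid\nn)=1/d$. We take $B_p$ to be the indicator of the event $p\mid\nn$.

We recall three classical facts.

\begin{prop}\label{prop:classical}
Let $\cA_1$ and $\cA_2$ be sets of positive integers, and let $E_i$ be the event that $\nn$ has no divisor in $\cA_i$.
\begin{itemize}
\item[(i)] {\upshape(Davenport--Erd\H{o}s \cite{DE51})} The lower density of $\cM(\cA_1)$ is $1-\PP(E_1)$.
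\item[(ii)] {\upshape(Behrend \cite{Beh48})} We have $\PP(E_1\cap E_2)\geq\PP(E_1)\PP(E_2)$.
\item[(iii)] {\upshape(The Kubilius model, see \cite{Ten99})} Let $n$ be uniformly distributed on the positive integers up to $X$. The total variation distance between $(\ord_p(n))_{p\leq y}$ and $(\ord_p(\nn))_{p\leq y}$ tends to zero as $\log X/\log y\to\infty$.
\end{itemize}
\end{prop}

Claim (ii) is usually stated for finite sets, and the general case follows by a monotone limit.

\subsection{A dichotomy}\label{ss:dich}

For $j\geq1$, we put
\[
v_j:=\exp(2^j),\qquad W_j:=\omega(\nn,v_j)\log2+\log\rho(v_j).
\]
Thus $v_{j+1}=v_j^2$ and $\log\log v_j=j\log2$.

\begin{prop}\label{prop:dich}
If $\cS$ is thick, then $\limsup_j W_j/j^{1/4}=+\infty$ almost surely. If $\cS$ is not thick, then almost surely $W_j<-2\log j$ for all large $j$.
\end{prop}

\begin{proof}
By \eqref{eq:rho}, the set $\cS$ is thick if and only if $\sup_jW_j=+\infty$ almost surely. Hence it is enough to show that one of the two conclusions holds. Suppose that the second fails. Then, with positive probability, $W_j\geq-2\log j$ for infinitely many $j$.

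Put $\eps_p:=(\log\log p)^{-2/3}$ for $p\geq17$ and $\eps_p:=0$ otherwise. Let $(B'_p)_p$ be $\{0,1\}$-valued variables with $\PP(B'_p=1)=\eps_p/p$, independent of each other and of $\nn$. We set $B''_p:=\max(B_p,B'_p)$, and we define $W''_j$ by using $B''_p$ in place of $B_p$.

The variables $B''_p-B_p$ are independent and $\{0,1\}$-valued, and the sum of their means over $p\leq v_j$ is asymptotic to $3(j\log2)^{1/3}$. By the strong law of large numbers, almost surely $W''_j-W_j\gg j^{1/3}$ for large $j$. Therefore $\limsup_jW''_j/j^{1/4}=+\infty$ with positive probability.

We have $\PP(B''_p=1)=(1+O(\eps_p))/p$ and $\sum_p\eps_p^2/p<\infty$. Hence the laws of $B_p$ and $B''_p$ are equivalent, and their squared Hellinger distances have a finite sum. By Kakutani's theorem \cite{Kak48}, this implies that the laws of the sequences $(B_p)_p$ and $(B''_p)_p$ have the same null sets. Thus $\limsup_jW_j/j^{1/4}=+\infty$ with positive probability. This is a tail event, so it has probability one.
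\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section, we fix $s\in(0,1)$. We write $\tau_\cA(n;y)$ for the number of divisors of $n$ in $\cA\cap(\sqrt y,y]$.

\begin{lem}\label{lem:weighted}
For $x,y\geq2$, we have
\[
\sum_{\substack{d\leq x\\ d\in\cA}}s^{\Omega(d)}\ll x(\log x)^{s-1}\rho(x),
\qquad
\sum_{k\leq x}s^{\Omega(k,y)}\ll x(\log\min(x,y))^{s-1}.
\]
\end{lem}

\begin{proof}
We may assume that $x$ is large. Form a random set $\cT$ by selecting each prime $p\leq x^{1/4}$ with $p\nmid6a$ independently with probability $1-s$. Then $s^{\Omega(d)}$ is at most the probability that $d$ has no prime factor in $\cT$.

If $d\in\cA$ and $p\notin\cS$, then $\ord_p(d+a)\neq1$, because $\cS$ is multiplicative. This excludes $p-1$ classes modulo $p^2$, none of which is divisible by $p$ when $p\nmid a$. We apply Corollary \ref{cor:sieve} for each $\cT$ and take the expectation. The first sum is then
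\[
\ll x\prod_{\substack{p\leq x^{1/4}\\ p\nmid6a}}\Big(1-\frac{1-s}{p}-1_{p\notin\cS}\frac{p-1}{p^2}\Big)\ll x(\log x)^{s-1}\rho(x).
\]
For the second sum we argue in the same way, using only the primes up to $\min(x^{1/4},y)$ and omitting the condition on $d+a$.
\end{proof}

\begin{prop}\label{prop:upper}
For $9\leq y\leq X^2$, we have
\[
\frac1X\sum_{n\leq X}s^{\Omega(n,y)}\tau_\cA(n;y)\ll(\log y)^{2s-1}\rho(y).
\]
The same bound holds for $\EE\big(s^{\Omega(\nn,y)}\tau_\cA(\nn;y)\big)$.
\end{prop}

\begin{proof}
Write $n=dk$ with $d\in\cA\cap(\sqrt y,y]$, so that $\Omega(n,y)=\Omega(d)+\Omega(k,y)$. We split the sum into the ranges $2^{-i-1}X<d\leq2^{-i}X$ with $i\geq0$. In such a range $k\leq2^{i+1}$. By Lemma \ref{lem:weighted} and \eqref{eq:rho}, it contributes
\[
\ll X(\log y)^{s-1}\rho(y)\min(i+1,\log y)^{s-1}.
\]
Only $O(\log y)$ values of $i$ occur, so the last factors add up to $O((\log y)^s)$. This gives the first claim. The second follows by letting $X\to\infty$, since the summand extends to a continuous function on $\widehat\Z$.
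\end{proof}

\section{Elements of $\cA$ with a prescribed small part}\label{sec:mult}

\subsection{The statement}

In this section and the next, we assume that
\begin{equation}\label{eq:pos}
\overline\delta:=\limsup_{y\to\infty}\frac{P(y)}{\log\log y}>0.
\end{equation}
Let $\cX$ be the group of primitive Dirichlet characters $\chi$ such that $\sum_{p\in\cS,\,\chi(p)\neq1}1/p$ converges. If $\cX$ has a subgroup of order $h$, then Dirichlet's theorem gives $P(y)\leq h^{-1}\log\log y+O_h(1)$. Since $\cX$ is a torsion abelian group, it follows that $\#\cX\leq1/\overline\delta$.

We fix a positive multiple $f$ of $2a$ that is divisible by the conductors of all $\chi\in\cX$. Let $\cP$ be the set of primes $p\in\cS$ with $\chi(p)=1$ for all $\chi\in\cX$. The other primes of $\cS$ have a convergent sum of reciprocals.

\begin{setting}\label{setting}
We fix $\theta>0$ and $d_1\in\cA$, and we put
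\[
m_1:=d_1+a,\qquad e:=(d_1,f^\infty),\qquad F:=efm_1.
\]
A real number $v$ is called \emph{rich} if $P(v^2)-P(v)\geq\theta$. For large $v$, we put $L:=\log\log v$ and write $I_v$ for the set of primes $\ell$ with
\[
(\log v)^6<\ell\leq v^{1/L^2}.
\]
\end{setting}

Note that $d_1/e$ is prime to $F$, since a common prime factor of $d_1$ and $m_1$ divides $a$. Consequently,
\begin{equation}\label{eq:fpart}
\xi\equiv1\bmod F\quad\Longrightarrow\quad (m_1\xi-a)/e\ \text{ is an integer prime to }F.
\end{equation}

\begin{defn}\label{defn:R}
Let $0<\eta\leq1/10$ and $z:=v^\eta$. For $u\geq1$, we define $\cR_v(u)$ as the set of integers $r\in(v,v^6]$ such that
\begin{itemize}
\item $r$ has no prime factor $\leq z$, and
\item $eur+a=m_1\xi$, where $\xi$ is a product of distinct primes of $\cS$ not dividing $F$.
\end{itemize}
\end{defn}

If $r\in\cR_v(u)$, then $eur\in\cA$ by the multiplicativity of $\cS$. For a non-zero integer $D$, we put $\sigma(D):=\exp(\sum_{t\mid D}1/t)$. The goal of this section is the following.

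\begin{thm}\label{thm:R}
In Setting \ref{setting}, fix a sufficiently small $\eta>0$. For every large rich $v$, there is a set of $O((\log v)^2)$ primes, called exceptional, with the following property. If $u\neq u'$ are squarefree products of at most $3L$ non-exceptional primes of $I_v$, then
\[
\sum_{r\in\cR_v(u)}\frac1r\asymp\rho(v),
\qquad
\sum_{r\in\cR_v(u)\cap\cR_v(u')}\frac1r\ll\rho(v)^2\sigma(u-u').
\]
\end{thm}

We allow the empty product $u=1$. For $u$ as in the theorem, we have
\begin{equation}\label{eq:u}
u\leq v^{3/L},\qquad\sum_{t\mid u}\frac1t\leq1,
\end{equation}
and all prime factors of $u$ are less than $z$.

\subsection{The upper bounds}

Let $3<t\leq z$ with $t\nmid Fuu'$. An element of $\cR_v(u)\cap\cR_v(u')$ avoids the class $0$ modulo $t$. If $t\notin\cS$, it also avoids the non-zero classes $-a/(eu)$ and $-a/(eu')$, which are distinct unless $t\mid u-u'$. By Corollary \ref{cor:sieve}, \eqref{eq:rho} and \eqref{eq:u}, the number of such elements up to any $x\geq v$ is
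\[
\ll\frac{x}{\log v}\,\rho(v)^2\sigma(u-u').
\]
Summing over the $O(\log v)$ dyadic intervals in $(v,v^6]$, we obtain the second estimate of Theorem \ref{thm:R}. The same argument for a single $u$ gives the upper bound in the first.

\subsection{The exceptional primes}

Put $\cP_v:=\cP\cap(v,v^2]$. For large rich $v$, we have $\sum_{p\in\cP_v}1/p\geq\theta/2$. For a primitive character $\chi$, we define
\[
A(\chi):=\Big(\sum_{p\in\cP_v}\frac1p\Big)^{-1}\sum_{p\in\cP_v}\frac{\chi(p)}p.
\]

\begin{lem}\label{lem:L2}
There is a constant $C\geq1$, depending only on $\theta$, such that
\[
\sum_{\cond(\chi)\leq v^{1/4}}|A(\chi)|^2\leq C
\]
for all large rich $v$, where $\chi$ runs over primitive characters.
\end{lem}

\begin{proof}
Let $v\leq x\leq v^2$. We apply Proposition \ref{prop:LS} with $R=\sqrt v$ and retain only the conductors up to $v^{1/4}$. This gives
\[
\sum_{\cond(\chi)\leq v^{1/4}}\Big|\sum_{p\in\cP_v\cap(x,2x]}\frac{\chi(p)}p\Big|^2
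\ll\frac{x}{\log v}\sum_{x<p\leq2x}\frac1{p^2}\ll\frac1{(\log v)^2}.
\]
The lemma follows from the triangle inequality in $\ell^2$, applied to $O(\log v)$ dyadic intervals.
\end{proof}

We call a prime $\ell$ \emph{exceptional} if the characters with $\ell\mid\cond(\chi)$ contribute more than $1/\log v$ to the sum in Lemma \ref{lem:L2}. Each conductor has at most $\log v$ prime factors, so there are at most $C(\log v)^2$ exceptional primes. For $u$ as in Theorem \ref{thm:R}, we have
\begin{equation}\label{eq:nonexc}
\sum_{\substack{\cond(\chi)\leq v^{1/4}\\ (\cond(\chi),u)>1}}|A(\chi)|^2\leq\frac{3L}{\log v}.
\end{equation}

\subsection{The lower bound}

We choose the constants in the following order. First put $\eps:=1/(10C)$. Next take $T\geq F$ so large that
\begin{equation}\label{eq:T}
\prod_{t\mid q}\frac1{t-2}\leq\eps\qquad\text{for all odd squarefree }q>T/F.
\end{equation}
Finally take $\eta$ so small that $3\eta(1+T^2)\leq1/10$ and that \eqref{eq:L1} below holds. All terms $o(1)$ in this subsection refer to $v\to\infty$ and are uniform in $u$.

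We will count integers $\xi=mp_1p_2$, where $p_1,p_2\in\cP_v$ and $m$ is a squarefree product of primes of
\[
\cP':=\{t\in\cP\mid T<t\leq z,\ t\nmid u\}.
\]

\subsubsection{The sieve weights}

Fix such an $m$. We put $\cT:=\{t\leq z\mid t\nmid Fm\}$ and $M:=Fu\prod_{t\in\cT}t$. Note that $\cT$ contains the prime factors of $u$, and that $mp_1p_2$ is prime to $M$. Let $\Phi$ be the indicator function of the set of $\xi\in(\Z/M\Z)^\times$ satisfying
\[
\xi\equiv1\bmod F,\qquad u\mid m_1\xi-a,\qquad ut\nmid m_1\xi-a\quad\text{for all }t\in\cT.
\]
Given the first two conditions, the events $ut\mid m_1\xi-a$ are independent. Their probability is $1/t$ if $t\mid u$ and $1/(t-1)$ otherwise. Hence the mean value of $\Phi$ is
\[
V(m)=V\prod_{t\mid m}\frac{t-1}{t-2},
\qquad
V:=\frac1{\varphi(F)u}\prod_{\substack{t\leq z\\ t\nmid Fu}}\Big(1-\frac1{t-1}\Big)\gg\frac1{u\log v}.
\]
Using the lower weights of level $v^{1/10}$ in Proposition \ref{prop:FL}, we define
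\[
\Phi^-(\xi):=1_{\xi\equiv1\bmod F}\sum_{k\mid\prod_{t\in\cT}t}\lambda^-_k\,1_{uk\mid m_1\xi-a}.
\]
Then $\Phi^-\leq\Phi$. If $\eta$ is small enough in terms of $\eps$, the same proposition gives
\begin{equation}\label{eq:L1}
\frac1{\varphi(M)}\sum_\xi\big(\Phi(\xi)-\Phi^-(\xi)\big)\leq\eps V(m).
\end{equation}

\subsubsection{Expansion in characters}

Write $\Phi=\sum_\chi c_\chi\chi$ and $\Phi^-=\sum_\chi c^-_\chi\chi$, where $\chi$ runs over the primitive characters of conductor dividing $M$. We have $|c_\chi|\leq V(m)$, and $|c_\chi-c^-_\chi|\leq\eps V(m)$ by \eqref{eq:L1}. Each term of $\Phi^-$ has a period $Fuk\leq v^{1/4}$, so $c^-_\chi=0$ if $\cond(\chi)>v^{1/4}$.

Suppose that $\cond(\chi)$ is prime to $u$. Then $\cond(\chi)=q_1q_2$, where $q_1\mid F$ and $q_2$ is squarefree and prime to $Fmu$. Since $\Phi$ is a product of local functions, we have
\[
c_\chi=V(m)\gamma_\chi,\qquad\gamma_\chi:=\prod_{t\mid q_2}\frac{-\overline{\chi_t}(am_1^{-1})}{t-2},
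\]
where $\chi_t$ is the $t$-component of $\chi$. The number $\gamma_\chi$ does not depend on $m$ or $u$. It satisfies $|\gamma_\chi|\leq1$, and $|\gamma_\chi|\leq\eps$ if $\cond(\chi)>T$, by \eqref{eq:T}.

Let $\cY$ be the set of primitive characters of conductor $q_1q_2\leq T$, with $q_1\mid F$ and with $q_2$ squarefree and prime to $F$. For large $v$, all prime factors of $mu$ exceed $T$, so every $\chi\in\cY$ has conductor dividing $M$ and prime to $u$. We also have $\cX\subset\cY$ and $\#\cY\leq T^2$.

Let $S(m)$ be the average of $\Phi(mp_1p_2)$ over $p_1,p_2\in\cP_v$, with weights proportional to $1/(p_1p_2)$. Then
\[
S(m)\geq\sum_{\substack{\cond(\chi)\mid M\\ \cond(\chi)\leq v^{1/4}}}c^-_\chi\,\chi(m)A(\chi)^2.
\]
By Lemma \ref{lem:L2}, replacing $c^-_\chi$ with $c_\chi$ changes the right hand side by at most $\eps CV(m)$. The characters whose conductor is not prime to $u$ then contribute $o(V(m))$ by \eqref{eq:nonexc}. The remaining characters outside $\cY$ contribute at most $\eps CV(m)$ in absolute value. Therefore
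\begin{equation}\label{eq:Sm}
S(m)\geq V(m)\Big(\operatorname{Re}\sum_{\chi\in\cY}\gamma_\chi\chi(m)A(\chi)^2-\frac15-o(1)\Big),
\end{equation}
uniformly in $m$. Each $\chi\in\cX$ contributes exactly $1$ to this sum, because $\cond(\chi)\mid F$ and $\chi$ is trivial on $\cP$.

\subsubsection{Summation over $m$}

We now remove the characters in $\cY\setminus\cX$ by averaging over $m$. Put
\[
h(m):=\frac{V(m)}{Vm}=\prod_{t\mid m}\frac{t-1}{t(t-2)},\qquad
G:=\sum_mh(m)=\prod_{t\in\cP'}(1+h(t)).
\]
We have $1/t\leq h(t)\leq2/t$. Thus $G\gg\exp(P(z))\gg\rho(v)\log v$, and
\[
\sum_{m>v}h(m)\leq\frac1{\log v}\sum_mh(m)\log m\leq\frac{G}{\log v}\sum_{t\leq z}\frac{2\log t}t\leq3\eta G.
\]
Let $\chi\in\cY\setminus\cX$. The primes $t\in\cP$ with $\chi(t)\neq1$ have a divergent sum of reciprocals, and $\chi$ has order at most $T$. Together with \eqref{eq:u}, this gives
\[
\frac1G\Big|\sum_mh(m)\chi(m)\Big|=\prod_{t\in\cP'}\frac{|1+h(t)\chi(t)|}{1+h(t)}=o(1).
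\]
Combining these estimates with \eqref{eq:Sm}, we obtain
\begin{equation}\label{eq:total}
\sum_{m\leq v}\frac{S(m)}m\geq VG\Big(1-3\eta(1+T^2)-\frac15-o(1)\Big)\geq\frac{VG}2.
\end{equation}

The terms with $p_1=p_2$ contribute $O(G/v)=o(VG)$ to \eqref{eq:total}. Every other term has $\xi=mp_1p_2$ squarefree, and each such $\xi$ arises exactly twice. Hence the squarefree $\xi$ counted in \eqref{eq:total} satisfy
\[
\sum_\xi\frac1\xi\gg VG\gg\frac{\rho(v)}u.
\]
For each of them, put $r:=(m_1\xi-a)/(eu)$. This is an integer prime to $F$ by \eqref{eq:fpart}. It is prime to $m$, since $m\mid\xi$ and $(m,a)=1$, and it has no prime factor in $\cT$, since $\Phi(\xi)=1$. Moreover, $v^2<\xi\leq v^5$ and \eqref{eq:u} give $v<r\leq v^6$. Thus $r\in\cR_v(u)$. Since $\xi\mapsto r$ is injective and $1/r\gg u/\xi$, we conclude that $\sum_{r\in\cR_v(u)}1/r\gg\rho(v)$. Theorem \ref{thm:R} is proved. \qed

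\section{Divisors at a single scale}\label{sec:scale}

\subsection{The statement}

We keep Setting \ref{setting} and the constant $\eta$ of Theorem \ref{thm:R}. Let $N_v$ be the number of primes of $I_v$ dividing $\nn$, and put
\[
\mu_v:=2^{N_v}\rho(v).
\]
We write $\cF(y)$ for the $\sigma$-algebra generated by $\ord_p(\nn)$ for $p\leq y$.

\begin{thm}\label{thm:scale}
There is $c>0$ such that, for every large rich $v$, there are events $E_v$ and $H_v$ with the following properties.
\begin{itemize}
\item[(i)] The event $E_v$ depends only on $(B_\ell)_{\ell\in I_v}$, and $\PP(E_v)\ll(\log v)^{-1/3}$.
\item[(ii)] We have $H_v\in\cF(v^6)$. If $H_v$ occurs and $e\mid\nn$, then $\nn$ has at least $c\mu_v$ divisors in $\cA\cap(v,v^7]$.
\item[(iii)] If $E_v$ does not occur and $\mu_v\geq1$, then $\PP(H_v\mid\cF(v^\eta))\geq c$.
\end{itemize}
\end{thm}

\subsection{Construction of the event $E_v$}

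Let $U$ be the set of the $2^{N_v}$ squarefree divisors of $\nn$ composed of primes of $I_v$. We need to bound the average of $\sigma(u-u')$ over $U$.

\begin{lem}\label{lem:sigma}
We have $\sigma(D)\ll1+\sum_{t\mid D}(\log t)/t$.
\end{lem}

\begin{proof}
We may assume that $\sum_{t\mid D}1/t\geq1$. Let $t_0$ be the largest prime factor of $D$ with $\sum_{t\mid D,\,t\geq t_0}1/t\geq1$. Then
\[
\sigma(D)\leq\exp\Big(1+\sum_{t\leq t_0}\frac1t\Big)\ll\log t_0\leq\sum_{t\mid D,\,t\geq t_0}\frac{\log t}t.\qedhere
\]
\end{proof}

For $t\leq(\log v)^2$, let $\pi_t$ be the proportion of the pairs $(u,u')\in U^2$ with $u\equiv u'\bmod t$. By orthogonality,
\[
\pi_t=\frac1{t-1}\sum_{\chi\bmod t}\ \prod_{\ell\in I_v,\ \ell\mid\nn}\frac{1+\operatorname{Re}\chi(\ell)}2\geq\frac1{t-1}.
\]
The expectation of the product attached to $\chi$ is
\begin{equation}\label{eq:prod}
\prod_{\ell\in I_v}\Big(1-\frac{1-\operatorname{Re}\chi(\ell)}{2\ell}\Big).
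\end{equation}
Suppose that $\chi$ is non-principal, and put $Y:=v^{1/L^2}$. The elementary bound $|L(x,\chi)|\ll\log t$ for real $x\geq1$ gives
\[
\operatorname{Re}\sum_{\ell\leq Y}\frac{\chi(\ell)}\ell=\log\Big|L\Big(1+\frac1{\log Y},\chi\Big)\Big|+O(1)\leq\log\log t+O(1).
\]
We also have
\begin{equation}\label{eq:outside}
\sum_{p\leq v,\ p\notin I_v}\frac1p\ll\log L.
\end{equation}
Hence \eqref{eq:prod} is at most $L^{O(1)}(\log v)^{-1/2}$. It follows that the non-negative random variable
\[
Z:=\sum_{t\leq(\log v)^2}\frac{\log t}t\Big(\pi_t-\frac1{t-1}\Big)
\]
has expectation $O((\log v)^{-1/3})$.

We define $E_v$ as the event that $Z>1$, or $N_v>3L$, or some exceptional prime of $I_v$ divides $\nn$. The first case has probability $O((\log v)^{-1/3})$ by Markov's inequality. The second has probability $O(1/\log v)$, since $\EE(2^{N_v})\ll\log v$. The third has probability $O((\log v)^{-4})$ by Theorem \ref{thm:R}. This proves (i).

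Suppose that $E_v$ does not occur. Then all elements of $U$ are at most $v$, so the primes $t>(\log v)^2$ contribute at most $1$ to the sum in Lemma \ref{lem:sigma} with $D=u-u'$. Therefore
\begin{equation}\label{eq:sigmaav}
\frac1{4^{N_v}}\sum_{\substack{u,u'\in U\\ u\neq u'}}\sigma(u-u')\ll1+\sum_t\frac{\log t}{t(t-1)}+Z\ll1.
\end{equation}

\subsection{Construction of the event $H_v$}

Let $\mathbf r$ be the largest divisor of $\nn$ composed of primes in $(v^\eta,v^6]$. It is independent of $\cF(v^\eta)$. For each integer $r$ composed of such primes, we have
\[
\PP(\mathbf r=r)=\frac1r\prod_{v^\eta<p\leq v^6}\Big(1-\frac1p\Big)\asymp\frac1r.
\]
Let $J$ be the number of $u\in U$ with $\mathbf r\in\cR_v(u)$. Suppose that $E_v$ does not occur and $\mu_v\geq1$. By Theorem \ref{thm:R} and \eqref{eq:sigmaav}, we have
\[
\EE(J\mid\cF(v^\eta))\gg\mu_v,\qquad
\EE(J^2\mid\cF(v^\eta))\ll\mu_v+\mu_v^2\ll\mu_v^2.
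\]
By the Paley--Zygmund inequality, the event $H_v:=\{J\geq c\mu_v\}\setminus E_v$ satisfies (iii) for a small constant $c>0$.

Finally, suppose that $H_v$ occurs and $e\mid\nn$. For each $u$ counted by $J$, the integers $e$, $u$ and $\mathbf r$ are pairwise coprime divisors of $\nn$. Hence $eu\mathbf r$ divides $\nn$, and it lies in $\cA\cap(v,v^7]$. These divisors are distinct, which proves (ii). \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Necessity}

The integers prime to a given $q$ have positive density, so a Behrend sequence satisfies (a).

Suppose that $\cS$ is not thick. By Proposition \ref{prop:upper} with $s=1/2$, we have
\[
\PP\big(\tau_\cA(\nn;v_j)\geq1\ \text{ and }\ 2^{\Omega(\nn,v_j)}\rho(v_j)\leq j^{-3/2}\big)\ll j^{-3/2}.
\]
Thus almost surely only finitely many of these events occur. The difference $\Omega(\nn,y)-\omega(\nn,y)$ is almost surely bounded in $y$. By Proposition \ref{prop:dich}, almost surely the second condition in the event holds for all large $j$. Hence $\nn$ almost surely has only finitely many divisors in $\cA$.

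We can therefore choose $y$ such that $\nn$ has no divisor in $\cA\cap(y,\infty)$ with probability at least $1/2$. By Proposition \ref{prop:classical}(ii), the probability that $\nn$ has no divisor in $\cA$ is at least $\frac12\prod_{p\leq y}(1-1/p)>0$. By Proposition \ref{prop:classical}(i), $\cA$ is not a Behrend sequence.

\subsection{Finding rich scales}

From now on, we assume that $\cS$ is thick. The strong law gives $\omega(\nn,y)\sim\log\log y$ almost surely. In view of \eqref{eq:rho}, it follows that $\overline\delta\geq1-\log2$, so \eqref{eq:pos} holds. We take $\theta=1/10$.

Proposition \ref{prop:dich} provides scales at which $W_j$ is large, but these need not be rich. The next lemma moves them to rich ones.

\begin{lem}\label{lem:rich}
Almost surely, there are infinitely many $i$ such that $v_i$ is rich and $\mu_{v_i}\geq1$.
\end{lem}

\begin{proof}
Put $\omega_j:=\omega(\nn,v_j)$. For $i<j$, we have
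\[
\EE\big(2^{(\omega_j-\omega_i)/2}\big)\ll\exp\big((\sqrt2-1)(j-i)\log2\big)\leq\exp(0.29(j-i)).
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:incr}
(\omega_j-\omega_i)\log2\leq0.58(j-i)+8\log j
\end{equation}
for all large $j$ and all $i<j$. Similarly, \eqref{eq:outside} gives $\EE(2^{\omega_j-N_{v_j}})\leq j^{O(1)}$, and so almost surely
\begin{equation}\label{eq:loss}
\log\mu_{v_j}\geq W_j-O(\log j)
\end{equation}
for all large $j$.

By Proposition \ref{prop:dich}, almost surely there are arbitrarily large $j$ with $W_j\geq j^{1/4}$. For such a $j$, let $i<j$ be the largest index for which $v_i$ is rich, or $i=1$ if there is none. Then $P(v_j)-P(v_i)\leq\theta(j-i)+O(1)$, and hence
\[
\log\rho(v_i)-\log\rho(v_j)\geq(\log2-\theta)(j-i)-O(1).
\]
Since $\log2-\theta>0.58$, it follows from \eqref{eq:incr} that $W_i\geq j^{1/4}-O(\log j)$. This forces $i\to\infty$ as $j\to\infty$. In particular, $v_i$ is rich when $j$ is large, and then $\mu_{v_i}\geq1$ by \eqref{eq:loss}.
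\end{proof}

\subsection{Sufficiency}

Assume (a) as well. We choose $d_1\in\cA$ prime to $f$, so that $e=1$ in Setting \ref{setting}.

For large $j$ with $v_j$ rich, let $G_j\in\cF(v_j^\eta)$ be the event that $\mu_{v_j}\geq1$ and $E_{v_j}$ does not occur. The probabilities of the events $E_{v_j}$ have a finite sum by Theorem \ref{thm:scale}(i). Hence, by Lemma \ref{lem:rich}, almost surely infinitely many $G_j$ occur.

Choose $b\geq1$ with $2^b\eta\geq6$. Then $H_{v_j}\in\cF(v_{j+b}^\eta)$, and $\PP(H_{v_j}\mid\cF(v_j^\eta))\geq c$ on $G_j$. We now use L\'evy's form of the Borel--Cantelli lemma \cite[\S12.15]{Wil91}: for events adapted to a filtration, almost surely infinitely many occur whenever their conditional probabilities given the past have a divergent sum. Applying it within each residue class of $j$ modulo $b$, we see that almost surely infinitely many $H_{v_j}$ occur.

By Theorem \ref{thm:scale}(ii), $\nn$ almost surely has infinitely many divisors in $\cA$. Thus $\cA$ is a Behrend sequence by Proposition \ref{prop:classical}(i), and Theorem \ref{thm:main} is proved. \qed

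\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{cor:LIL}]
By \eqref{eq:rho}, we have
\[
\log\big(2^{\omega(\nn,y)}\rho(y)\big)=(\omega(\nn,y)-L)\log2+\Delta(y)+O(1).
\]
The variable $\omega(\nn,y)$ is a sum of bounded independent variables, with mean and variance $L+O(1)$. Kolmogorov's law of the iterated logarithm gives
\[
\limsup_{y\to\infty}\frac{\omega(\nn,y)-L}{\sqrt{2L\log\log L}}=1
\]
almost surely. Hence $\cS$ is thick under the second condition in (i), and is not thick under the condition in (ii).

Under the first condition in (i), the central limit theorem shows that $\PP(W_j\geq0)$ is bounded away from zero along a sequence of $j$. Then, with positive probability, $W_j\geq0$ for infinitely many $j$, and $\cS$ is thick by Proposition \ref{prop:dich}. In each case we conclude by Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:norm}]
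The set of ideal norms is multiplicative and contains all $[K:\Q]$-th powers. Given $q$, take a large such power $m$ that is prime to $a$ and divisible by every prime $t\mid q$ with $t\nmid a$. Then $m-a\in\cA$ is prime to $q$, so (a) holds.

By the Chebotarev density theorem, $P(y)\sim\delta_K\log\log y$ and $\delta_K$ is rational. In particular $\delta_K\neq1-\log2$, so Corollary \ref{cor:LIL} gives the first claim. If $K/\Q$ is Galois, then $\delta_K=1/[K:\Q]$, and the second claim follows from $1/4<1-\log2<1/3$.
\end{proof}

\section{Proof of Theorem \ref{thm:quant}}\label{sec:quant}

In this section we have $\rho(y)=(\log y)^{\delta-1+o(1)}$, and we take $\theta=\delta/4$. The increments $P(v_{j+1})-P(v_j)$ are bounded and have mean value $\delta\log2>\theta$. Hence, for fixed $0<\alpha<\beta$ and large $x$, there are $\gg x$ indices $j\in[\alpha x,\beta x]$ for which $v_j$ is rich.

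We will also use the bound
\begin{equation}\label{eq:tail}
\#\{n\leq X\mid\Omega(n,y)>\lambda\log\log y\}\ll X(\log y)^{-Q(\lambda)}
\end{equation}
for fixed $1<\lambda<2$ and $y\geq3$. Indeed, $\lambda^{\Omega(n,y)}$ is the Dirichlet convolution of $1$ with a non-negative multiplicative function, so its sum over $n\leq X$ is $O(X(\log y)^{\lambda-1})$.

\subsection{The case $\delta>1-\log2$}

Put $\kappa:=\delta-1+\log2$, and fix a small $\eps>0$. Below, ``almost all'' means all but $o(X)$ of the integers $n\leq X$.

We begin with the lower bound. The numbers $(d,f^\infty)$ with $d\in\cA$ are composed of a fixed finite set of primes, so only finitely many of them are minimal for divisibility. Every admissible integer is divisible by one of these. It therefore suffices to treat the multiples of a single $e$ as in Setting \ref{setting}.

Consider the $j$ for which $v_j$ is rich and
\[
(1-\eps)\log\log X\leq j\log2\leq(1-\eps/2)\log\log X.
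\]
Choose $b$ with $2^b\eta\geq6$. We can select $k\gg\log\log X$ of these indices with mutual distances at least $b$. By Chernoff's bound and Theorem \ref{thm:scale}(i), with probability $1-o(1)$ every selected $j$ satisfies $N_{v_j}\geq(1-2\eps)\log\log X$ and avoids $E_{v_j}$. In that case $\mu_{v_j}\geq(\log X)^{\kappa-2\eps}\geq1$.

By Theorem \ref{thm:scale}(iii) and successive conditioning, the probability that for every selected $j$ we have $\mu_{v_j}\geq1$ and neither $E_{v_j}$ nor $H_{v_j}$ occurs is at most $(1-c)^k=o(1)$. Thus, with probability $1-o(1)$, either $e\nmid\nn$ or $\nn$ has at least $c(\log X)^{\kappa-2\eps}$ divisors in $\cA$ not exceeding $X^{1/\log\log X}$. By Proposition \ref{prop:classical}(iii), the same holds for almost all $n\leq X$.

For the upper bound, put $y_i:=\exp(2^i(\log X)^\eps)$ for $i\geq0$. By \eqref{eq:tail}, almost all $n\leq X$ satisfy $\Omega(n,y_i)\leq(1+\eps)\log\log y_i$ for every $i$. Such an $n$ has at most $(\log X)^{\eps}$ divisors up to $y_0$. By Proposition \ref{prop:upper} with $s=1/2$, the total number of divisors in $\cA\cap(y_0,X]$ of all these $n$ is
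\[
\ll X\sum_{i\geq1,\ y_i\leq X^2}(\log y_i)^{(1+\eps)\log2}\rho(y_i)\ll X(\log X)^{\kappa+\eps}.
\]
Hence $\tau_\cA(n)\leq(\log X)^{\kappa+2\eps}$ for almost all $n\leq X$. Since $\eps$ is arbitrary, (i) follows.

\subsection{The case $\delta<1-\log2$}

For the upper bound, fix $\delta'$ with $\delta<\delta'<1-\log2$. Put $\lambda:=(1-\delta')/\log2\in(1,2)$ and $s:=\lambda/2$. For large $w\leq X^2$, we separate the integers $n$ according as $\Omega(n,w)$ exceeds $\lambda\log\log w$ or not. By \eqref{eq:tail} and Proposition \ref{prop:upper}, we obtain
\[
\frac1X\#\{n\leq X\mid\tau_\cA(n;w)\geq1\}\ll(\log w)^{-Q(\lambda)}+(\log w)^{-\lambda\log s+2s-2+\delta'}.
\]
The two exponents are equal. We sum this over $w=y^{2^i}\leq X^2$ with $i\geq1$, and find that $\cM(\cA\cap(y,\infty))$ has upper density $O((\log y)^{-Q(\lambda)})$. Letting $\delta'\to\delta$ gives the required upper bound.

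For the lower bound, put $\lambda:=(1-\delta)/\log2$. We can choose a rich $v\geq y$ with $\log\log v\sim\log\log y$. Let $k$ be the least integer with $2^k\rho(v)\geq1$, and put $\Lambda:=\sum_{\ell\in I_v}1/(\ell-1)$. Then $k\sim\lambda\log\log v$ and $\Lambda\sim\log\log v$. Any $k$ terms of $\Lambda$ add up to less than $1$, so Stirling's formula gives
\[
\PP(N_v=k)\geq\exp(-\Lambda)\frac{(\Lambda-1)^k}{k!}=(\log y)^{-Q(\lambda)+o(1)}.
\]
Since $Q(\lambda)<Q(1/\log2)<1/3$, removing $E_v$ does not affect this bound. The event $e\mid\nn$ belongs to $\cF(v^\eta)$ and is independent of $N_v$ and $E_v$. By Theorem \ref{thm:scale}, $\nn$ has a divisor in $\cA\cap(y,\infty)$ with probability at least $(\log y)^{-Q(\lambda)+o(1)}$. Now (ii) follows from Proposition \ref{prop:classical}(i). \qed

\appendix

\section{Sieve estimates}\label{App:sieve}

We first state the fundamental lemma of the sieve in the form that we use.

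\begin{prop}[{cf.~\cite[Fundamental Lemma 6.3]{IK04}}]\label{prop:FL}
Let $2\leq z\leq D$. There are real numbers $\lambda^\pm_k$ with $|\lambda^\pm_k|\leq1$, supported on $k\leq D$, with the following properties. Let $\Pi$ be any product of distinct primes $p\leq z$.
\begin{itemize}
\item[(i)] For every $n\mid\Pi$, we have $\sum_{k\mid n}\lambda^-_k\leq1_{n=1}\leq\sum_{k\mid n}\lambda^+_k$.
\item[(ii)] If $g$ is multiplicative and $0\leq g(p)\leq\min(3/p,2/3)$ for all $p\mid\Pi$, then
\[
\sum_{k\mid\Pi}\lambda^\pm_kg(k)=\Big(1+O\Big(\exp\Big(-\frac{\log D}{\log z}\Big)\Big)\Big)\prod_{p\mid\Pi}(1-g(p)),
\]
with an absolute implied constant.
\end{itemize}
\end{prop}

\begin{cor}\label{cor:sieve}
Let $2\leq z\leq x^{1/4}$. For each $p\leq z$, choose $g(p)p^2$ residue classes modulo $p^2$, where $0\leq g(p)\leq\min(3/p,2/3)$. Then the number of positive integers up to $x$ lying in none of the chosen classes is $O(x\prod_{p\leq z}(1-g(p)))$.
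\end{cor}

\begin{proof}
For squarefree $k\leq z$, the number of positive integers up to $x$ that lie in a chosen class for every $p\mid k$ is $xg(k)+O(k^2)$. We apply Proposition \ref{prop:FL} with $D=z$. The errors add up to $O(z^3)=O(x^{3/4})$, which is acceptable because the product is $\gg(\log z)^{-3}$.
\end{proof}

The second tool is the Bombieri--Davenport form of the large sieve.

\begin{prop}[{\cite[Th\'eor\`eme 8]{Bom74}}]\label{prop:LS}
Let $R\geq1$, and let $(a_n)$ be complex numbers supported on an interval of length $x\geq1$. Suppose that $a_n=0$ whenever $n$ has a prime factor $\leq R$. Then
\[
\sum_{\cond(\chi)\leq R}\log\Big(\frac R{\cond(\chi)}\Big)\Big|\sum_na_n\chi(n)\Big|^2\ll(x+R^2)\sum_n|a_n|^2,
\]
where $\chi$ runs over primitive characters and the implied constant is absolute.
\end{prop}

\end{document}
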